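\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Shuffles and $L$-positivity]{Shuffles of linear extensions and \\ $L$-positivity of cell transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lam and
Pylyavskyy that
$$K_{Q\wedge R,\theta}\,K_{Q\vee R,\theta}-K_{Q,\theta}\,K_{R,\theta}$$
has non-negative coefficients in the fundamental quasi-symmetric basis,
for all finite convex subsets $Q,R$ of a labeled poset $(P,\theta)$.
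Each of the two products is a sum of the same positive functions over a
set of words, and one set of words contains the other. This also gives
a cancellation-free formula for the difference.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns an inequality between products of $P$-partition
generating functions. Call a quasi-symmetric function
\emph{$L$-positive} if its coefficients in the fundamental basis are
non-negative. Let $Q$ and $R$ be finite convex subsets of a labeled
poset $(P,\theta)$, and let $\wedge$ and $\vee$ be the cell transfer
operations. Lam and Pylyavskyy \cite[Theorem 4.2]{LP08} proved that
\begin{equation}\label{eq:dif}
K_{Q\wedge R,\theta}\,K_{Q\vee R,\theta}-K_{Q,\theta}\,K_{R,\theta}
\end{equation}
is $L$-positive. Our purpose is to give a simpler proof
(Theorem~\ref{thm:main}).

\medskip

Write linear extensions as words in the alphabet $P$. Let $W(Q,R)$ be
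the \emph{set} of words obtained by shuffling a linear extension of $Q$
with one of $R$, keeping no record of which letter came from which. The
theorem is immediate from two facts.
\begin{itemize}
\item[(A)] The set $W(Q,R)$ is contained in $W(Q\wedge R,Q\vee R)$
(Proposition~\ref{prop:A}).
\item[(B)] We have $K_{Q,\theta}K_{R,\theta}=\sum_{w\in W(Q,R)}F_w$,
where $F_w$ is $L$-positive and does not depend on the pair $(Q,R)$
(Proposition~\ref{prop:B}).
\end{itemize}
For (A) we separate first occurrences of letters from last occurrences.
For (B) we count the proper $2$-colorings of a graph.

\medskip

The only earlier proof of the full theorem that we know is the original
one. It rests on the cell transfer injection of \cite[Section 3]{LP07}.
There one finds a set of cells on which the values of two $P$-partitions
can be swapped, shows that such ``transferrable'' sets are closed under
intersection, and proves that swapping on the smallest one is injective.
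Minimality is used once more in \cite{LP08} to control descents. We need
neither transferrable sets nor an injection. The two arguments compare
as follows.

\begin{center}
\small
\begin{tabular}{|c||c|c|}
\hline
Step & \cite{LP07,LP08} & This note\\
\hline
Changing the pair & smallest transferrable set & first and last occurrences\\
\hline
Multiplicities & construction of an inverse & the same power of $2$\\
\hline
Descents & adjacent values never swap & ties split evenly\\
\hline
\end{tabular}
\end{center}

Related work treats either a weaker positivity or a smaller class of
posets. Chan and Pak \cite{CP} derive monomial positivity results of
this kind from a multivariate Ahlswede--Daykin inequality. For skew
shapes, Schur positivity is due to Lam, Postnikov and Pylyavskyy
\cite{LPP}; see \cite{NP,CCPS} for later developments.

\medskip

Several of our ideas have precedents. The plan of superposing two
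objects, and noting that a superposition comes apart in either $0$ or
$2^k$ ways, is that of Skandera \cite{Ska} and Rhoades--Skandera
\cite{RS} for paths in planar networks. It expresses a product of two
minors as a sum of Temperley--Lieb immanants, and \cite{LPP} proceeds by
comparing the index sets of two such sums. Statements (A) and (B) carry
this plan over to words in an arbitrary poset. In a related spirit,
Brightwell and Trotter \cite{BT} proved correlation inequalities for
linear extensions by direct counting. Taking first and last occurrences
amounts to taking the pointwise minimum and maximum of two
order-preserving maps, a familiar device; compare \cite{Fis,CP} and
\cite[Proposition 3.3]{LP07}. The doubling of labels in the proof of (B)
comes from \cite{LP08}, as does the observation that the order of two
copies of a letter affects descents only when they are neighbors.

\medskip

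Sections~\ref{sec:qsym} and~\ref{sec:posets} contain the definitions and
two known elementary facts, with proofs. The argument is in
Section~\ref{sec:main}, and Section~\ref{sec:gen} applies it to a variant
of cell transfer.

\section{Fundamental quasi-symmetric functions}\label{sec:qsym}

Background for this section and the next can be found in \cite{Ges} and
\cite[Section 7.19]{EC2}. Let $\PP$ be the set of positive integers and
$[n]=\{1,\dots,n\}$. For $D\subseteq[n-1]$, the \emph{fundamental
quasi-symmetric function} of degree $n$ indexed by $D$ is
$$
L_D=\sum_{\substack{1\le i_1\le\dots\le i_n\\
i_k<i_{k+1}\text{ for }k\in D}}x_{i_1}\cdots x_{i_n}.
$$
The degree will always be clear from the context. This function is also
written $L_\alpha$, where $\alpha$ is the composition of $n$ whose proper
partial sums form $D$. These functions are a basis of the ring of
quasi-symmetric functions.

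\section{Convex subsets and $P$-partitions}\label{sec:posets}

\subsection{The cell transfer operations}

Let $P$ be a poset, not necessarily finite. Subsets of $P$ carry the
induced order. A subset $Q$ is \emph{convex} if $s<r<t$ and $s,t\in Q$
imply $r\in Q$. For finite convex subsets $Q$ and $R$, put
\begin{align*}
A&=\{s\in R\setminus Q\mid s<q\text{ for some }q\in Q\},\\
B&=\{s\in Q\setminus R\mid s>r\text{ for some }r\in R\}.
\end{align*}
\emph{Cell transfer} \cite{LP07,LP08} moves $A$ from $R$ to $Q$, and $B$
from $Q$ to $R$:
$$
Q\wedge R=(Q\setminus B)\cup A,\qquad Q\vee R=(R\setminus A)\cup B.
$$
We use only the following properties, which also occur in the course of
\cite[Section 3]{LP07}.

\begin{lemma}\label{lem:ct}
Let $Q$ and $R$ be finite convex subsets of $P$.
\begin{enumerate}
\item Every element of $P$ lies in as many of the sets $Q\wedge R$,
$Q\vee R$ as of the sets $Q$, $R$.
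\item If $s<t$ in $Q\wedge R$, then each of $Q$, $R$ that contains $s$
also contains $t$.
\item If $s<t$ in $Q\vee R$, then each of $Q$, $R$ that contains $t$
also contains $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $A\subseteq R\setminus Q$ and
$B\subseteq Q\setminus R$. Let $s<t$ in $Q\wedge R$. If $s\in Q$ and
$t\notin Q$, then $t\in A$, so $s<t<q$ for some $q\in Q$, contrary to
convexity. If $s\in R$ and $t\notin R$, then $t\in B$, contrary to
$t\in Q\wedge R$. This proves (2). Reversing the order of $P$ and
exchanging $Q$ with $R$ exchanges $A$ with $B$, and turns (2) into (3).
\end{proof}

\subsection{Labelings and $P$-partitions}

A \emph{labeling} of $P$ is an injective map $\theta:P\to\PP$. Subsets
of $P$ are labeled by restriction. A word $w=w_1\cdots w_n$ in the
alphabet $P$ has \emph{descent set} and \emph{tie set}
$$
D(w)=\{i\mid\theta(w_i)>\theta(w_{i+1})\},\qquad
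T(w)=\{i\mid w_i=w_{i+1}\}.
$$

Let $(Q,\theta)$ be a finite labeled poset. A \emph{linear extension} of
$Q$ is a word that lists each element once, with $s$ before $t$ whenever
$s<t$. A map $\sigma:Q\to\PP$ is a \emph{$(Q,\theta)$-partition} if,
whenever $t$ covers $s$, we have $\sigma(s)\le\sigma(t)$, with strict
inequality when $\theta(s)>\theta(t)$. Summing over these maps, set
$$
K_{Q,\theta}=\sum_\sigma\prod_{s\in Q}x_{\sigma(s)}.
$$

\begin{theorem}[\cite{Sta,Ges}]\label{thm:stanley}
We have $K_{Q,\theta}=\sum_u L_{D(u)}$, where $u$ runs over the linear
extensions of $Q$.
\end{theorem}

\begin{proof}
Given any map $\sigma:Q\to\PP$, list the elements $s$ in increasing
lexicographic order of $(\sigma(s),\theta(s))$. Then $\sigma$ is a
$(Q,\theta)$-partition exactly when this list is a linear extension. The
maps producing a given list $u$ are those with
$\sigma(u_1)\le\sigma(u_2)\le\cdots$ and strict inequality at each
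descent of $u$. Their generating function is $L_{D(u)}$.
\end{proof}

\section{Cell transfer for shuffles}\label{sec:main}

Fix a labeled poset $(P,\theta)$.

\begin{definition}
Let $Q,R\subseteq P$ be finite. A \emph{$(Q,R)$-coloring} of a word
colors each position red or blue, so that the red subword is a linear
extension of $Q$ and the blue subword is a linear extension of $R$. The
set of words having such a coloring is $W(Q,R)$.
\end{definition}

In a word of $W(Q,R)$, the letters of $Q\cap R$ occur twice and the other
letters of $Q\cup R$ occur once.

\begin{proposition}\label{prop:A}
If $Q$ and $R$ are finite and convex, then
$W(Q,R)\subseteq W(Q\wedge R,Q\vee R)$.
\end{proposition}

\begin{proof}
Let $w$ be a shuffle of linear extensions $u$ of $Q$ and $v$ of $R$.
Color red the last occurrence of each letter of $Q\wedge R$, and color
blue the first occurrence of each letter of $Q\vee R$. By
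Lemma~\ref{lem:ct}(1), each position gets exactly one color.

Let $s<t$ in $Q\wedge R$. The last $s$ in $w$ comes from $u$ or $v$. By
Lemma~\ref{lem:ct}(2) that linear extension also contains $t$,
necessarily after $s$. So the last $s$ precedes the last $t$, and the red
subword is a linear extension of $Q\wedge R$. Likewise, if $s<t$ in
$Q\vee R$, then by Lemma~\ref{lem:ct}(3) the first $t$ is preceded by an
$s$. So the blue subword is a linear extension of $Q\vee R$.
\end{proof}

For a word $w$ of length $n$, let $G_w$ be the graph on $[n]$ in which
positions $i<j$ are joined when $w_i\ge w_j$ in $P$. Call a position
\emph{single} if its letter occurs only once in $w$. Let $f(w)$ be the
number of connected components of $G_w$ with no single position, and
define
$$
F_w=2^{f(w)-|T(w)|}\sum_{S\subseteq T(w)}L_{D(w)\cup S}.
$$
This function is $L$-positive, and its definition does not involve $Q$
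or $R$.

\begin{proposition}\label{prop:B}
For all finite subsets $Q,R\subseteq P$,
$$
K_{Q,\theta}\,K_{R,\theta}=\sum_{w\in W(Q,R)}F_w.
$$
\end{proposition}

\begin{proof}
The left side is the generating function of the disjoint sum
$Q\oplus R$ of a red copy of $Q$, labeled by $2\theta$, and a blue copy
of $R$, labeled by $2\theta-1$. A linear extension of $Q\oplus R$ is a
word $w\in W(Q,R)$ together with a $(Q,R)$-coloring. Its descent set is
$D(w)\cup S$, where $S$ is the set of red positions in $T(w)$. By
Theorem~\ref{thm:stanley}, it suffices to show that each $w\in W(Q,R)$
has $2^{f(w)}$ such colorings, and that all sets $S\subseteq T(w)$ occur
equally often among them.

The $(Q,R)$-colorings of $w$ are exactly the proper red--blue colorings
of $G_w$ in which each single position is red or blue according as its
letter lies in $Q$ or in $R$. Indeed, properness says that equal letters
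get different colors, and that no two letters of the same color are out
of order. One such coloring exists, and a proper $2$-coloring of a
connected graph is unique up to exchanging the colors. So the
$(Q,R)$-colorings arise from a given one by exchanging the colors on any
collection of components with no single position. There are $2^{f(w)}$
of them.

Now let $i\in T(w)$. Exchanging the colors of positions $i$ and $i+1$
changes neither the red nor the blue subword, so it is an involution on
the $(Q,R)$-colorings. No letter occurs three times, so $i+1\notin T(w)$,
and the only effect on $S$ is to insert or delete $i$. Hence all
$S\subseteq T(w)$ occur equally often.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ and $R$ be finite convex subsets of a labeled poset
$(P,\theta)$. Then
$$
K_{Q\wedge R,\theta}\,K_{Q\vee R,\theta}-K_{Q,\theta}\,K_{R,\theta}
=\sum_{w\in W(Q\wedge R,\,Q\vee R)\setminus W(Q,R)}F_w.
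$$
In particular, this difference is $L$-positive.
\end{theorem}

\begin{proof}
Expand both products by Proposition~\ref{prop:B}, and subtract using
Proposition~\ref{prop:A}.
\end{proof}

\begin{example}
Take the chain $a<b<c$ with labels $1,2,3$, and let $Q=\{a,b,c\}$ and
$R=\{b\}$. Then $Q\wedge R=\{a,b\}$ and $Q\vee R=\{b,c\}$. The set
$W(Q\wedge R,Q\vee R)$ has five words, and the first three below form
$W(Q,R)$.
$$
\begin{array}{c||c|c|c||c|c}
w& abbc& babc& abcb& bacb& bcab\\ \hline
f(w)&1&0&0&0&0\\
F_w& L_\emptyset+L_{\{2\}}& L_{\{1\}}& L_{\{3\}}& L_{\{1,3\}}& L_{\{2\}}
\end{array}
$$
Theorem~\ref{thm:main} gives $h_2^2-h_3h_1=L_{\{1,3\}}+L_{\{2\}}$, the
usual expansion of the Schur function $s_{(2,2)}$.
\end{example}

\begin{remark}
The proof of Proposition~\ref{prop:B} treats each word separately, so it
also says what the coefficients of \eqref{eq:dif} count. Label
$(Q\wedge R)\oplus(Q\vee R)$ as in that proof. The coefficient of $L_D$
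is the number of its linear extensions with descent set $D$ whose
underlying word is not in $W(Q,R)$.
\end{remark}

\section{More general pairs of subposets}\label{sec:gen}

Convexity and the definition of cell transfer entered only through
Lemma~\ref{lem:ct}. Theorem~\ref{thm:main} therefore holds with
$(Q\wedge R,Q\vee R)$ replaced by any pair $(Q',R')$ having the three
properties in that lemma. One instance is the commutative version of the
operations used in \cite{LPP,CP}.

\begin{corollary}\label{cor:ideals}
Let $J_1\subseteq I_1$ and $J_2\subseteq I_2$ be order ideals of a finite
labeled poset $(P,\theta)$. Put
\begin{align*}
Q&=I_1\setminus J_1, & Q'&=(I_1\cap I_2)\setminus(J_1\cap J_2),\\
R&=I_2\setminus J_2, & R'&=(I_1\cup I_2)\setminus(J_1\cup J_2).
\end{align*}
Then $K_{Q',\theta}K_{R',\theta}-K_{Q,\theta}K_{R,\theta}$ is
$L$-positive.
\end{corollary}

\begin{proof}
For each of the two pairs, the indicator functions add up to
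$\mathbf 1_{I_1}+\mathbf 1_{I_2}-\mathbf 1_{J_1}-\mathbf 1_{J_2}$, which
gives (1). If $s<t$ in $Q'$ and $s\in I_k\setminus J_k$, then $t\in I_k$
by the definition of $Q'$, and $t\notin J_k$ since $J_k$ is an ideal.
This gives (2). If $s<t$ in $R'$ and $t\in I_k\setminus J_k$, then
$s\notin J_k$ by the definition of $R'$, and $s\in I_k$ since $I_k$ is an
ideal. This gives (3).
\end{proof}

\begin{remark}
Let $e(Q)$ be the number of linear extensions of $Q$. Adding up the
coefficients in Corollary~\ref{cor:ideals} recovers the generalized
Fishburn inequality of \cite{CP}:
$$
\frac{e(Q')\,e(R')}{|Q'|!\,|R'|!}\ \ge\ \frac{e(Q)\,e(R)}{|Q|!\,|R|!}.
$$
The case $J_1=J_2=\emptyset$ is due to Fishburn \cite{Fis}.
\end{remark}

\end{document}
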